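# A Short Proof of Static Pricing Guarantees for Queueing Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an M/M/C queue in which the provider earns revenue from price-sensitive customers and pays a penalty for congestion. Bergquist and Elmachtoub showed that, with one server, a fixed price with an occupancy cutoff earns at least half of the optimal dynamic profit, and that this analysis is tight. They also gave bi-criteria and multi-server guarantees. We give simpler proofs of these results, with the same policies and constants. The one-half guarantee follows in one line from flow balance and Jensen's inequality, and we prove its tightness without computing an optimal policy. Pairing each state with its mirror image replaces the main polynomial calculation behind the queue-length guarantees. Finally, one family of instances shows that the profit, revenue, and queue-length guarantees are tight for any number of servers, as Bergquist and Elmachtoub conjectured.

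## 1. Introduction

A cloud provider or make-to-order manufacturer can use its price to control its backlog. The best policy reacts to the length of the queue, but a price that keeps changing is hard to operate and unpopular with customers. A simple alternative is to post one price and stop selling when the system is too full. How much profit can this lose?

Bergquist and Elmachtoub (2026) answered this question for Markovian queues with regular valuations. Their static policy uses the price at which demand equals the average arrival rate of the optimal policy. Their main theorem says that, with one server, this policy earns at least half of the optimal profit, and that the constant is tight for this policy.

We reprove this theorem and its extensions. Theorems 1–4 below correspond to Theorems 1–4 in the arXiv version of their paper. We keep their policy and their use of Jensen's inequality, and simplify the rest as follows.

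- **The one-half guarantee (Theorem 1).** The original proof is already short. It bounds the average arrival rate using the product-form distribution of the optimal policy, bounds its cost through sojourn times and Little's law, and combines separate revenue and cost ratios. We replace these steps with one balance identity and one chain of inequalities.
- **Its tightness.** The original example finds the optimal policy in closed form and then takes limits. We compare two static policies, and need nothing about the optimal policy except that its throughput is at most the service rate.
- **The bi-criteria guarantees (Theorem 2).** The original proof differentiates a rational function, computes all coefficients of the resulting polynomial, and sums them. One case uses the quartic formula. We use a pairing argument for the general case and quadratic inequalities for the small cases.
- **Multiple servers (Theorems 3 and 4).** The lemmas used for one server also give the multi-server guarantees and their tightness. This tightness was conjectured in the original paper on numerical evidence.

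### 1.1. Literature Review

We group the related work by whether customers can wait.

For queues with waiting, Naor (1969) studied tolls when customers observe the queue, and Low (1974) studied optimal state-dependent prices in the model used here. Kim and Randhawa (2018) measured the value of dynamic pricing in large systems. The closest work to ours is Bergquist and Elmachtoub (2026). All the guarantees below are theirs. So is the idea of testing them on linear demand with margins too low to justify any waiting. We modify those instances by concentrating the valuations in a narrow interval, which makes the optimal policy unnecessary to compute.

For loss systems, Levi and Radovanović (2010) obtained the Erlang constant of Theorem 3 from a linear program that constrains the mean number of busy servers. Our balance identity is the standard fact behind that constraint. Besbes et al. (2022) and Elmachtoub and Shi (2023) obtained stronger constants by building a static price from the optimal policy, and Elmachtoub and Shi (2026) gave tight guarantees for networks. In these models no customer waits. Bounding dynamic revenue by Jensen's inequality is classical; see Gallego and van Ryzin (1994).

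### 1.2. Organization

Section 2 gives the model and the balance identity. Section 3 treats one server, and the proof of the main theorem ends in Section 3.1. Section 4 treats multiple servers, and Section 5 concludes.

## 2. Model

There are $C$ servers with independent exponential service times of rate $\mu$. Potential customers arrive in a Poisson process of rate $\Lambda$. Each joins if their valuation, drawn independently from a distribution $F$, is at least the posted price. Every customer in the system costs $c>0$ per unit time. We measure time in units of $1/\mu$ and money in units of $c/\mu$. This changes no performance ratio and lets us take $\mu=c=1$.

Let $p(\lambda)$ be the price that induces the arrival rate $\lambda\in(0,\Lambda]$. Let $r(\lambda)=\lambda p(\lambda)$, with $r(0)=0$. We assume that $F$ is *regular*, meaning that $r$ is concave.

As in Bergquist and Elmachtoub (2026), a policy $\pi=(\lambda_0,\lambda_1,\dots)$ uses the rate $\lambda_n$ when $n$ customers are present. Unstable policies have infinite cost and are excluded. For a stable policy, let $N$ be the stationary number in the system and let $P_n=\Pr(N=n)$. The *static policy* $\pi^{\lambda,\gamma}$ uses the rate $\lambda$ in states $n\le\gamma$ and the rate $0$ in all other states.

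### 2.1. Objectives

The revenue, cost, and profit rates of a policy are
$$
\mathcal R(\pi)=E[r(\lambda_N)],\qquad \mathcal C(\pi)=E[N],\qquad \mathcal Z(\pi)=\mathcal R(\pi)-\mathcal C(\pi).
$$
Its *throughput* is $E[\lambda_N]$. We write $\pi^*$ for a profit-maximizing policy and $\tilde\lambda$ for its throughput. Admitting nobody earns zero, so $\mathcal R(\pi^*)\ge\mathcal Z(\pi^*)\ge0$. We call a guarantee *tight* if it fails on some instance whenever its constant is improved.

### 2.2. Flow Balance and Static Policies

In steady state, the flows in the two directions between adjacent states are equal:
$$
\lambda_{n-1}P_{n-1}=\min(n,C)\,P_n,\qquad n\ge1. \tag{1}
$$
Summing over $n$ shows that throughput equals the mean number of busy servers:
$$
E[\lambda_N]=E[\min(N,C)]. \tag{2}
$$
The next lemma contains everything that the guarantees need to know about $\pi^*$, apart from $\mathcal Z(\pi^*)\ge0$.

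**Lemma 1.** *We have $\tilde\lambda\le C$, $\;\tilde\lambda\le\mathcal C(\pi^*)$, and $\mathcal R(\pi^*)\le r(\tilde\lambda)$.*

*Proof.* The first two bounds follow from (2), since $\min(N,C)$ is at most $C$ and at most $N$. The third is Jensen's inequality. ∎

## 3. Single-server Static Pricing Guarantees

We first state the results for $C=1$ and then prove them in turn. The main theorem concerns the policy that sells only when the system is empty.

**Theorem 1.** *Let $C=1$. For any $\Lambda>0$, $\mu>0$, and regular $F$,*
$$
\mathcal Z(\pi^{\tilde\lambda,0})\ge\tfrac12\,\mathcal Z(\pi^*).
$$
*This guarantee is tight.*

A larger cutoff recovers more revenue at the expense of a longer queue.

**Theorem 2.** *Let $C=1$. For any $\Lambda>0$, $\mu>0$, regular $F$, and integer $\gamma\ge0$,*
$$
\mathcal R(\pi^{\tilde\lambda,\gamma})\ge\frac{\gamma+1}{\gamma+2}\,\mathcal R(\pi^*)
\qquad\text{and}\qquad
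\mathcal C(\pi^{\tilde\lambda,\gamma})\le g(\gamma)\,\mathcal C(\pi^*),
$$
*where*
$$
g(0)=1,\qquad g(1)=\frac2{\sqrt3},\qquad 1.5317<g(2)<1.532,\qquad g(\gamma)=\frac{\gamma+1}2\quad(\gamma\ge3).
$$
*Both guarantees are tight for every $\gamma$.*

Here $g(2)$ is the maximum of $(1+2x+3x^2)/(1+x+x^2+x^3)$ on $[0,1]$. The original statement reports its rounded value, $1.532$.

### 3.1. Approximation of profit rate

*Proof of Theorem 1.* Under $\pi^{\lambda,0}$ the system alternates between idle periods of mean $1/\lambda$ and busy periods of mean $1$. Hence
$$
\mathcal Z(\pi^{\lambda,0})=\frac{r(\lambda)-\lambda}{1+\lambda}=\big(p(\lambda)-1\big)\frac{\lambda}{1+\lambda}. \tag{3}
$$
By Lemma 1,
$$
0\;\le\;\mathcal Z(\pi^*)\;\le\; r(\tilde\lambda)-\tilde\lambda\;=\;(1+\tilde\lambda)\,\mathcal Z(\pi^{\tilde\lambda,0})\;\le\;2\,\mathcal Z(\pi^{\tilde\lambda,0}).
$$

For tightness, let $\varepsilon\in(0,1)$, take valuations uniform on $[2-\varepsilon,2]$, and set $\Lambda=1/\varepsilon$. Since $\tilde\lambda\le1$ and no price exceeds $2$, equation (3) gives $\mathcal Z(\pi^{\tilde\lambda,0})\le\frac12$. It also gives $\mathcal Z(\pi^*)\ge\mathcal Z(\pi^{\Lambda,0})=\frac{1-\varepsilon}{1+\varepsilon}$, which tends to $1$ as $\varepsilon\to0$. ∎

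*Remark.* Regularity serves only to identify the price. For any $r$, let $z=\sup_\lambda\mathcal Z(\pi^{\lambda,0})\ge0$. By (3), $r(\lambda)-\lambda\le z(1+\lambda)$ for every $\lambda$. Averaging over the states of $\pi^*$ and using (2) gives $\mathcal Z(\pi^*)\le z(1+\tilde\lambda)\le2z$. So static pricing achieves one half even without regularity. Elmachtoub and Shi (2023) prove a one-half guarantee for irregular valuations in loss systems.

### 3.2. Approximation of revenue rate

By (1), the stationary probabilities of $\pi^{\lambda,\gamma}$ are proportional to $1,\lambda,\dots,\lambda^{\gamma+1}$. Since $\tilde\lambda\le1$, the blocking probability of $\pi^{\tilde\lambda,\gamma}$ is the smallest of $\gamma+2$ probabilities. It is therefore at most $1/(\gamma+2)$. The policy earns revenue at rate $r(\tilde\lambda)\ge\mathcal R(\pi^*)\ge0$ whenever it is not blocked. This proves the revenue guarantee of Theorem 2.

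### 3.3. Approximation of cost rate

Let $K=\gamma+1$ and
$$
f_\gamma(x)=\frac{1+2x+\dots+Kx^{K-1}}{1+x+\dots+x^K},\qquad g(\gamma)=\max_{0\le x\le1}f_\gamma(x).
$$
Then $\mathcal C(\pi^{\tilde\lambda,\gamma})=\tilde\lambda f_\gamma(\tilde\lambda)\le g(\gamma)\,\mathcal C(\pi^*)$ by Lemma 1. It remains to evaluate the maximum.

**Lemma 2.** *The values of $g(\gamma)$ are those listed in Theorem 2.*

*Proof.* Suppose first that $\gamma\ge3$, so that $K\ge4$. Since $f_\gamma(1)=K/2$, it suffices to show $f_\gamma(x)\le K/2$ for $0<x\le1$. This is equivalent to
$$
D:=\sum_{i=0}^K(Kx-2i)x^i\ge0.
$$
Write $Kx-2i=(K-2i)-K(1-x)$ and pair state $i$ with state $K-i$. This gives
$$
D=\sum_{0\le i<K/2}(K-2i)\,(x^i-x^{K-i})\;-\;K(1-x^{K+1}).
$$
Every pair is nonnegative, so we may keep only $i=0$ and $i=1$. Using $x-x^{K-1}\ge x-x^3=(x+x^2)(1-x)\ge2x^K(1-x)$, we obtain
$$
D\ge(K-2)(x-x^{K-1})-Kx^K(1-x)\ge(K-4)\,x^K(1-x)\ge0.
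$$

For $\gamma=0$, the function $f_0(x)=1/(1+x)$ has maximum $1$.

For $\gamma=1$, put $u=1+2x$. Then $f_1(x)=4u/(u^2+3)\le2/\sqrt3$, with equality at $u=\sqrt3$.

For $\gamma=2$, we have $f_2(7/9)=3186/2080>1.5317$. We also have $f_2(x)<383/250=1.532$, because
$$
383(1+x+x^2+x^3)-250(1+2x+3x^2)=x\,(383x^2-591x+228)+(224x^2-345x+133),
$$
and the two quadratics have discriminants $-15$ and $-143$. ∎

### 3.4. A class of instances proving tightness

Apart from evaluating the static policy, the proofs above use only Lemma 1. So it is enough to show that the revenue and cost bounds in that lemma can be nearly exact at any throughput. We do this for general $C$, since the argument is the same.

**Lemma 3.** *For every $C\ge1$, $y\in(0,C)$, and $\varepsilon\in(0,1)$, there is an instance with uniform valuations in which an optimal policy exists and every optimal policy satisfies*
$$
(1-\varepsilon)y\le\tilde\lambda\le y,\qquad
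\mathcal C(\pi^*)=\tilde\lambda,\qquad
\mathcal Z(\pi^*)\ge(1-\varepsilon)\big(r(\tilde\lambda)-\tilde\lambda\big)>0,\qquad
\mathcal R(\pi^*)\ge(1-\varepsilon)\,r(\tilde\lambda).
$$

*Proof.* Take valuations uniform on $[1+\frac{1-\varepsilon}C,\,1+\frac1C]$. Then $r$ is a concave quadratic and
$$
\frac{1-\varepsilon}{C}\le p(\lambda)-1<\frac1C\qquad(0<\lambda\le\Lambda). \tag{4}
$$
Call a policy *wait-free* if $\lambda_C=0$. Its throughput and profit are continuous functions of $(\lambda_0,\dots,\lambda_{C-1})\in[0,\Lambda]^C$.

We first show that, for any $\Lambda$, waiting is never optimal. By (1),
$$
\mathcal Z(\pi)=\sum_{n\ge1:\,P_n>0}P_n\,\big[\min(n,C)\,p(\lambda_{n-1})-n\big].
$$
By (4), the bracket is positive for $n\le C$ and negative for $n>C$. Resetting $\lambda_C$ to $0$ conditions the distribution of $N$ on $N\le C$. This deletes the negative terms and scales up the positive ones, so it strictly increases profit if $\Pr(N>C)>0$. Thus an optimal policy exists by compactness, and we may take every optimal policy to be wait-free. Equation (2) then gives $\mathcal C(\pi^*)=\tilde\lambda$.

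Next we choose $\Lambda$. The largest throughput of a wait-free policy is continuous in $\Lambda$, is at most $\Lambda$, and tends to $C$ as $\Lambda\to\infty$. Choose $\Lambda$ so that it equals $y$. In particular, $\tilde\lambda\le y$.

By (2), a wait-free policy has profit $E[r(\lambda_N)-\lambda_N]$. If its throughput is $t$, then (4) places this profit between $(1-\varepsilon)t/C$ and $t/C$. Therefore
$$
\frac{(1-\varepsilon)\,y}{C}\le\mathcal Z(\pi^*)\le\frac{\tilde\lambda}{C},
$$
which gives $\tilde\lambda\ge(1-\varepsilon)y$. By (4) again, $0<r(\tilde\lambda)-\tilde\lambda\le y/C$, which gives the profit bound. Adding $\mathcal C(\pi^*)=\tilde\lambda$ to the profit bound gives the revenue bound. ∎

*Proof of tightness in Theorem 2.* Use Lemma 3 with $C=1$ and $\varepsilon\to0$. As $y\to1$, we have $\tilde\lambda\to1$, so the blocking probability tends to $1/(\gamma+2)$. Since $r(\tilde\lambda)/\mathcal R(\pi^*)\to1$, the revenue ratio tends to $(\gamma+1)/(\gamma+2)$. The cost ratio is exactly $f_\gamma(\tilde\lambda)$, which tends to $g(\gamma)$ as $y$ approaches a maximizer of $f_\gamma$. ∎

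The example in Section 3.1 belongs to this family, and the conditioning argument shows that a larger cutoff only lowers profit there. So no choice of cutoff improves on one half at the rate $\tilde\lambda$.

## 4. Multi-server Static Pricing Guarantees

Now let $C$ be arbitrary and $\gamma\ge C-1$. By (1), the stationary probabilities of $\pi^{\lambda,\gamma}$ are proportional to
$$
w_n(\lambda)=\frac{\lambda^n}{\prod_{j=1}^n\min(j,C)},\qquad 0\le n\le\gamma+1.
$$
With sums taken over this range, define
$$
\alpha_\gamma(\lambda)=1-\frac{w_{\gamma+1}(\lambda)}{\sum_n w_n(\lambda)},\qquad
f_{\gamma,C}(\lambda)=\frac{\sum_n n\,w_n(\lambda)}{\lambda\sum_n w_n(\lambda)},\qquad f_{\gamma,C}(0)=1.
$$
Both functions are continuous on $[0,\infty)$, and
$$
\mathcal R(\pi^{\lambda,\gamma})=\alpha_\gamma(\lambda)\,r(\lambda),\qquad
\mathcal C(\pi^{\lambda,\gamma})=\lambda\, f_{\gamma,C}(\lambda). \tag{5}
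$$
The constants in the guarantees are
$$
\beta(\gamma,C)=\alpha_\gamma(C)=1-\frac{C^C/C!}{\sum_{n=0}^C C^n/n!+(\gamma+1-C)\,C^C/C!},
\qquad
g(\gamma,C)=\max_{0\le x\le C}f_{\gamma,C}(x).
$$

**Theorem 3.** *For any $C\ge1$, $\Lambda>0$, $\mu>0$, and regular $F$,*
$$
\mathcal Z(\pi^{\tilde\lambda,C-1})\ge\left(1-\frac{C^C/C!}{\sum_{n=0}^C C^n/n!}\right)\mathcal Z(\pi^*).
$$
*This guarantee is tight for every $C$.*

**Theorem 4.** *Under the same assumptions, for every integer $\gamma\ge C-1$,*
$$
\mathcal R(\pi^{\tilde\lambda,\gamma})\ge\beta(\gamma,C)\,\mathcal R(\pi^*)
\qquad\text{and}\qquad
\mathcal C(\pi^{\tilde\lambda,\gamma})\le g(\gamma,C)\,\mathcal C(\pi^*).
$$
*Both guarantees are tight for every $C$ and $\gamma$.*

### 4.1. Proofs of Theorems 3 and 4

The reciprocal of the blocking probability is $\sum_n w_n(\lambda)/w_{\gamma+1}(\lambda)$, a positive combination of nonpositive powers of $\lambda$. Hence $\alpha_\gamma$ is decreasing, and $\tilde\lambda\le C$ gives $\alpha_\gamma(\tilde\lambda)\ge\beta(\gamma,C)$. Both inequalities in Theorem 4 now follow from (5) and Lemma 1.

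The policy $\pi^{\lambda,C-1}$ is wait-free, so by (2) its cost equals its throughput $\alpha_{C-1}(\lambda)\,\lambda$. By Lemma 1,
$$
\mathcal Z(\pi^{\tilde\lambda,C-1})=\alpha_{C-1}(\tilde\lambda)\,\big(r(\tilde\lambda)-\tilde\lambda\big)\ge\beta(C-1,C)\,\mathcal Z(\pi^*).
$$
This is the inequality in Theorem 3.

For tightness, take the instances of Lemma 3. They satisfy
$$
\frac{\mathcal Z(\pi^{\tilde\lambda,C-1})}{\mathcal Z(\pi^*)}\le\frac{\alpha_{C-1}(\tilde\lambda)}{1-\varepsilon},\qquad
\frac{\mathcal R(\pi^{\tilde\lambda,\gamma})}{\mathcal R(\pi^*)}\le\frac{\alpha_\gamma(\tilde\lambda)}{1-\varepsilon},\qquad
\frac{\mathcal C(\pi^{\tilde\lambda,\gamma})}{\mathcal C(\pi^*)}=f_{\gamma,C}(\tilde\lambda).
$$
Let $\varepsilon\to0$. For the first two ratios let $y\to C$, and for the third let $y$ approach a maximizer of $f_{\gamma,C}$ on $[0,C]$. The right-hand sides tend to $\beta(C-1,C)$, $\beta(\gamma,C)$, and $g(\gamma,C)$, respectively. ∎

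## 5. Conclusion

The guarantees of Bergquist and Elmachtoub follow from two facts: throughput equals the mean number of busy servers, and revenue is concave in the arrival rate. Nearly identical customers with low margins make the resulting bounds almost exact, so the constants are tight for any number of servers.

As in the original work, tightness refers to the policy with rate $\tilde\lambda$. We have not determined the worst-case ratio when the price and cutoff are both optimized, and we have not revisited the separate model with a sojourn-time penalty.
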